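# A short proof of Burklund's theorem on multiplicative quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burklund proved that if a cofiber $\mathbb 1/v$ admits a unital multiplication, then $\mathbb 1/v^q$ is an $\mathbb E_n$-algebra for all $q>n$. We give a short proof, including the tower and the uniqueness statement. The algebra is built by repeatedly killing a complementary summand, and a dimension count shows that such a summand exists at every stage. No Koszul duality is needed, and for existence a presheaf category replaces the categorified Adams spectral sequence. We also recover Burklund's bounds for Moore spectra at all primes.

## 1. Introduction

All categories are $\infty$-categories. We write $X^k$ for $X^{\otimes k}$ and $X/f$ for the cofiber of $f\colon K\to X$. For $v\colon I\to\mathbb 1$, the map $v^q\colon I^q\to \mathbb 1$ is its tensor power. An algebra structure on $\mathbb 1/f$ always has the quotient map as its unit.

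We reprove the following two theorems. The first is the main theorem of [B].

**Theorem 1** ([B, Theorem 1.5]). *Let $\mathcal C$ be a stable $\mathbb E_m$-monoidal category, $m\ge2$, whose tensor product is exact in each variable. Let $v\colon I\to\mathbb 1$ be a map such that $\mathbb 1/v$ admits a right unital multiplication. Let $n\le m$.*

*(a) The tower $\cdots\to\mathbb 1/v^{n+3}\to\mathbb 1/v^{n+2}\to\mathbb 1/v^{n+1}$ lifts to a tower of $\mathbb E_n$-algebras.*

*(b) For $q>n$, the quotient $\mathbb 1/v^q$ has a unique $v$-compatible $\mathbb E_n$-algebra structure up to equivalence, and the tower in (a) can be taken to consist of these algebras.*

The definition of "$v$-compatible" is recalled in §4.

**Theorem 2** ([B, Theorems 1.1 and 1.2]). *The Moore spectrum $\mathbb S/p^q$ admits an $\mathbb E_n$-algebra structure if $p$ is odd and $q\ge n+1$, or if $p=2$ and $q\ge\frac32(n+1)$. In particular, $\mathbb S/8$ is $\mathbb E_1$ and $\mathbb S/32$ is $\mathbb E_2$.*

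Burklund deduces his results on quotients of ring spectra and on generalized Moore spectra from Theorem 1 [B, §5]. Those deductions are unchanged.

### Previous work

Before [B], only finite amounts of associativity were known for Moore spectra, by work of Oka [O], Bhattacharya [Bh], Bhattacharya–Kitchloo [BK] and others. Burklund's proof of Theorem 1 has three parts.

1. He proves that bar–cobar duality is an equivalence for positively graded $\mathbb E_n$-algebras in an $\mathbb E_n$-monoidal category [B, Appendix A].
2. He uses this to determine the $\mathbb E_n$-cells of a square-zero algebra. Lifting these cells to filtered algebras gives an obstruction theory [B, §2].
3. He makes Patchkoria and Pstrągowski's categorified Adams spectral sequence [PP] monoidal, and shows that the obstruction groups vanish there [B, §§4–5].

For $n=1$, Willumsgaard [W] has since derived the obstruction theory from the theory of arity-restricted unital $\infty$-operads. Barthel, Hyslop and Ramzi [BHR] elaborate on the theorem using Burklund's obstruction theory and deformation. I know of no other proof of Theorem 1.

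### What is new

The contribution of this paper is the proof, which makes two simplifications.

* **Parts 1 and 2 are replaced by a telescope (§3).** Suppose that the object $A$ we want is a summand of an algebra $R\simeq A\oplus K$. Kill all of $K$ multiplicatively. We show that $A$ is again a summand of the result, so we can repeat. Every transition map factors through $A$, so the colimit is $A$. We never have to identify $K$. The only geometric input is that configurations of $r$ points in $\mathbb R^n$, modulo translation and dilation, form a manifold of dimension $nr-n-1$.
* **Part 3 is replaced by the Yoneda embedding (§4).** The required vanishing holds in presheaves of spectra, because suspension spectra are connective.

Theorem 1(a) is thus proved from the three general facts in §2 alone. The category of [PP] appears only in (b), whose statement refers to it. At the prime $2$, Theorem 2 uses Adams's vanishing line, as it does in [B].

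Several ideas are borrowed. Attaching multiplicative cells to correct an algebra quotient, working in an auxiliary category where obstructions vanish, and filtering $\mathbb 1/v^q$ to prove that vanishing are all from [B]. The upper bounds on $j$ in Proposition 3 also match those in Burklund's obstruction theory. Lemma 5 is a form of the cell attachment filtration of [GKR].

## 2. Standard facts

The case $n=0$ is trivial, so fix an integer $n\ge1$. From now on, "monoidal" means $\mathbb E_n$-monoidal and "algebra" means $\mathbb E_n$-algebra. The letter $\mathcal D$ denotes a stable presentably monoidal category. We write $[X,Y]$ for homotopy classes and $\operatorname{map}(X,Y)$ for the mapping spectrum.

**(A) Algebras** [HA, §§3.1.3, 3.2.2, 3.2.3, 5.1.1, 7.3.2]. The category of algebras in $\mathcal D$ has colimits. The forgetful functor is conservative and preserves sequential colimits. It has a left adjoint
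$$F(X)\simeq\mathbb 1\oplus X\oplus\bigoplus_{r\ge2}\operatorname{Sym}^r(X).$$
Here $\operatorname{Sym}^r(X)$ is the colimit of a diagram whose values are equivalent to $X^r$, indexed by the space of unordered configurations of $r$ points in $\mathbb R^n$.

A colimit-preserving monoidal functor between such categories has a lax monoidal right adjoint. It therefore preserves free algebras and colimits of algebras.

**(B) Filtered objects.** The category $\operatorname{Fil}(\mathcal D)$ of sequences $X_0\to X_1\to\cdots$ is stable and presentably monoidal under Day convolution. The constant-sequence functor $c$ and the two functors
$$\operatorname{colim},\ \operatorname{gr}\colon\operatorname{Fil}(\mathcal D)\to\mathcal D,\qquad \operatorname{gr}X=\bigoplus_{i\ge0}X_i/X_{i-1}\quad(X_{-1}=0),$$
are monoidal and preserve colimits. There are monoidal equivalences $\operatorname{colim}\circ\, c\simeq\mathrm{id}\simeq\operatorname{gr}\circ\, c$. For spectra, see [L, §§3.1–3.2]. The general case follows by tensoring with $\mathcal D$.

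**(C) Presheaves** [HA, §§4.8.1–4.8.2]. If $\mathcal C_0$ is a small monoidal category, then $\operatorname{Fun}(\mathcal C_0^{\mathrm{op}},\mathrm{Sp})$ is stable and presentably monoidal, and the functor $yX=\Sigma^\infty_+\operatorname{Map}(-,X)$ is monoidal. Every monoidal functor $\mathcal C_0\to\mathcal D$ extends uniquely along $y$ to a colimit-preserving monoidal functor.

If $\mathcal C_0$ is stable with exact tensor product, then $\operatorname{Ind}(\mathcal C_0)$ is stable and presentably monoidal. The inclusion of $\mathcal C_0$ is exact, monoidal and fully faithful.

## 3. The telescope

**Proposition 3.** *Let $f\colon J\to\mathbb 1$ be a map in $\mathcal D$, and put $A=\mathbb 1/f$. Suppose that*
$$[\Sigma^jJ^k,A]=0\qquad\text{for } k\ge1,\ j<(n+1)(k-1).\tag{1}$$
*Then $A$ has an algebra structure with the following property. If $B$ is an algebra such that*
$$[\Sigma^jJ^k,B]=0\qquad\text{for } k\ge1,\ j\le(n+1)(k-1),\tag{2}$$
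*then every map $A\to B$ under $\mathbb 1$ lifts to an algebra map.*

### The objects to be killed

Say that $X$ is *filtered by* objects $Y_0,Y_1,\dots$ if it is the colimit of a sequence $0\to X_0\to X_1\to\cdots$ with these successive cofibers. Call a class of objects *closed* if it contains $0$, all retracts of its members, and all objects filtered by its members. A closed class is closed under extensions and countable sums. Its preimage under a colimit-preserving functor is closed.

For any $Y$, the class $\{X:[X,Y]=0\}$ is closed (this is Eklof's lemma). Indeed, given a map $\operatorname{colim}X_i\to Y$, the obstruction to extending a nullhomotopy from $X_{i-1}$ to $X_i$ lies in $[X_i/X_{i-1},Y]$. If these groups vanish, we get compatible nullhomotopies, and hence a nullhomotopy on the colimit.

Let $\mathcal K$ be the smallest closed class containing $\Sigma^jJ^k$ for all $k\ge1$ and $j\le(n+1)(k-1)$. Then $J\in\mathcal K$, and (1) and (2) give, respectively,
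$$[K,\Sigma A]=0\quad\text{and}\quad[K,B]=0\qquad\text{for all }K\in\mathcal K.\tag{3}$$

**Lemma 4.** *If $K\in\mathcal K$ and $r\ge2$, then $\operatorname{Sym}^r(\Sigma K)\in\mathcal K$.*

*Proof.* If $K,L\in\mathcal K$ and $j\le n+1$, then $\Sigma^jK\otimes L\in\mathcal K$. This is clear when $K$ and $L$ are generators, and it follows in general one variable at a time. By induction on $r$, we get $\Sigma^jK^r\in\mathcal K$ for $j\le(n+1)(r-1)$.

By translating and dilating, the space of unordered configurations of $r$ points in $\mathbb R^n$ deformation retracts onto the subspace where $\sum x_i=0$ and $\sum|x_i|^2=1$. This is a smooth manifold of dimension $nr-n-1$, so it is a countable CW complex of that dimension. Its skeleta filter $\operatorname{Sym}^r(\Sigma K)$ by countable sums of objects $\Sigma^{d+r}K^r$ with $d\le nr-n-1$. These lie in $\mathcal K$, because $d+r\le(n+1)(r-1)$. ∎

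### Comparing two quotients

Let $R$ be an algebra and $g\colon K\to R$ a map in $\mathcal D$. Let $R/\!\!/g$ be the pushout of algebras
$$R\longleftarrow F(K)\longrightarrow F(0)=\mathbb 1 .$$
An algebra map $R/\!\!/g\to B$ is an algebra map $R\to B$ together with a nullhomotopy of $K\to R\to B$. In particular, $R\to R/\!\!/g$ factors canonically through the cofiber $R/g$. Put
$$\Delta(g)=\operatorname{cofib}(R/g\to R/\!\!/g).$$
This construction is functorial in $g\in\mathcal D_{/R}$. By (A), it commutes with colimit-preserving monoidal functors.

**Lemma 5.** *The object $\Delta(g)$ is filtered by retracts of $\Delta(0\colon K\to R)$.*

*Proof.* Let $K'$ be the sequence $0\to K=K=\cdots$, and let $g'\colon K'\to cR$ be the map induced by $g$. Then $\operatorname{colim}g'=g$. The map $\operatorname{gr}g'\colon K\to R$ is zero, because its source lies in degree $1$ and its target in degree $0$. By (B), the sequence $X=\Delta(g')$ therefore satisfies
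$$\operatorname{colim}X\simeq\Delta(g),\qquad\bigoplus_iX_i/X_{i-1}\simeq\Delta(0\colon K\to R).\qquad∎$$

Call an algebra $R$ *good* if $\Delta(g)\in\mathcal K$ for every map $g\colon K\to R$ with $K\in\mathcal K$. By Lemma 5, it suffices to check this for zero maps.

**Lemma 6.** *The algebra $\mathbb 1$ is good. If $R$ is good and $g\colon K\to R$ is a map with $K\in\mathcal K$, then $R'=R/\!\!/g$ is good.*

*Proof.* For the zero map $K\to\mathbb 1$, the comparison map $\mathbb 1/0\to\mathbb 1/\!\!/0$ is the inclusion $\mathbb 1\oplus\Sigma K\to F(\Sigma K)$. Its cofiber lies in $\mathcal K$ by Lemma 4. So $\mathbb 1$ is good.

For the second claim, let $L\in\mathcal K$ and let $z\colon L\to R'$ be the zero map. Put $h=(g,0)\colon K\oplus L\to R$. The inclusion $K\to K\oplus L$ induces a square
$$\begin{array}{ccc}R/g&\longrightarrow&R/\!\!/g\\ \downarrow&&\downarrow\\ R/h&\longrightarrow&R/\!\!/h.\end{array}$$
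We have $R/h=R/g\oplus\Sigma L$, and $R/\!\!/h=R'/\!\!/z$ by the universal property. So the map from the pushout to the lower right corner is the comparison map
$$R'\oplus\Sigma L=R'/z\longrightarrow R'/\!\!/z.$$
Computing the total cofiber of the square in two ways gives
$$\Delta(z)\simeq\operatorname{cofib}\bigl(\Delta(g)\to\Delta(h)\bigr).$$
The map $\Delta(g)\to\Delta(h)$ has a retraction, because $g$ is a retract of $h$ in $\mathcal D_{/R}$. Hence $\Delta(z)$ is a retract of $\Delta(h)$, which lies in $\mathcal K$ because $R$ is good. ∎

### Proof of Proposition 3

We construct good algebras $R_1\to R_2\to\cdots$ and compatible maps $A\to R_i$ under $\mathbb 1$ whose cofibers $K_i$ lie in $\mathcal K$. By Lemma 6, we can start with
$$A=\mathbb 1/f\longrightarrow\mathbb 1/\!\!/f=R_1.$$

Suppose $R_i$ has been constructed. By (3), the cofiber sequence $A\to R_i\to K_i$ splits. Choose a section $g_i\colon K_i\to R_i$, so that the composite $A\to R_i\to R_i/g_i$ is an equivalence. Put
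$$R_{i+1}=R_i/\!\!/g_i .$$
This algebra is good by Lemma 6. The cofiber of $A\simeq R_i/g_i\to R_{i+1}$ is $\Delta(g_i)$, which lies in $\mathcal K$ because $R_i$ is good. This completes the induction.

The underlying object of the algebra $R_\infty=\operatorname{colim}R_i$ is the colimit of
$$R_1\to R_1/g_1\to R_2\to R_2/g_2\to\cdots.$$
The terms $R_i/g_i$ are cofinal, and $A$ maps to each of them by an equivalence. So $A\to R_\infty$ is an equivalence under $\mathbb 1$. This gives $A$ its algebra structure.

Now let $B$ satisfy (2), and let $u\colon A\to B$ be a map under $\mathbb 1$. Such a map amounts to a nullhomotopy of $J\to\mathbb 1\to B$, so it extends to an algebra map $R_1\to B$. Every algebra map $R_i\to B$ extends over $R_{i+1}$, since $[K_i,B]=0$ by (3). In the colimit we obtain an algebra map $R_\infty\to B$ whose restriction to $A$ is $u$. ∎

## 4. Proof of Theorem 1

**Proposition 7.** *Let $\eta\colon\mathbb 1\to E$ be a map in $\mathcal D$, with fiber $v\colon I\to\mathbb 1$. Suppose that*

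*(i) the maps $\eta\otimes E$ and $E\otimes\eta$ from $E$ to $E\otimes E$ both have retractions;*

*(ii) the spectrum $\operatorname{map}(E^a,E^b)$ is connective for all $a,b\ge1$.*

*Then for each $q>n$, the quotient $\mathbb 1/v^q$ has an algebra structure, unique up to equivalence, and $\mathbb 1/v^{q+1}\to\mathbb 1/v^q$ lifts to an algebra map.*

*Proof.* Let $P=\Sigma I$ be the cofiber of $\eta$. Since $\eta\otimes E$ has a retraction, $P\otimes E$ is a retract of $E^2$. By induction, $P^t\otimes E$ is a retract of $E^{t+1}$ for all $t\ge0$. So $\operatorname{map}(P^t\otimes E,P^i\otimes E)$ is connective for $t,i\ge0$, by (ii).

Let $\mu$ be a retraction of $E\otimes\eta$. Restriction along $P^t\otimes\eta$ is a map
$$\operatorname{map}(P^t\otimes E,P^i\otimes E)\to\operatorname{map}(P^t,P^i\otimes E),$$
and it has the section $\varphi\mapsto(P^i\otimes\mu)\circ(\varphi\otimes E)$. Hence its target is connective too. In other words,
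$$[\Sigma^jI^t,I^i\otimes E]=0\qquad\text{for }j<t-i.$$
The cofiber sequences $I^i\otimes E\to\mathbb 1/v^{i+1}\to\mathbb 1/v^i$ show that $\mathbb 1/v^w$ is an iterated extension of the objects $I^i\otimes E$ with $0\le i<w$. Therefore
$$[\Sigma^jI^t,\mathbb 1/v^w]=0\qquad\text{for }j\le t-w.$$

Take $f=v^q$ and $J=I^q$, where $q>n$. For $w\le q$ and $k\ge1$ we have $(n+1)(k-1)\le qk-w$. So $\mathbb 1/v^w$ satisfies the vanishing condition (2) for every $w\le q$. In particular, $A=\mathbb 1/v^q$ satisfies (1), and Proposition 3 makes it an algebra.

If $B$ is any algebra structure on $\mathbb 1/v^q$, Proposition 3 lifts the identity to an algebra map $A\to B$, which is an equivalence. If $q-1>n$, it also lifts the projection $\mathbb 1/v^q\to\mathbb 1/v^{q-1}$. ∎

### Proof of Theorem 1(a)

Let $\eta\colon\mathbb 1\to E=\mathbb 1/v$ be the quotient map. A right unital multiplication is a retraction $\mu$ of $E\otimes\eta$. Since $m\ge2$, the braiding gives a retraction of $\eta\otimes E$ as well.

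Let $\mathcal C_0$ be the idempotent completion of the stable subcategory of $\mathcal C$ generated by the objects $I^k$, $k\ge0$. It is small and monoidal. Algebra structures on the objects $\mathbb 1/v^q$, and maps between them, are the same in $\mathcal C$ as in $\operatorname{Ind}(\mathcal C_0)$.

Apply Proposition 7 to the map $y\eta\colon\mathbb 1\to yE$ in $\operatorname{Fun}(\mathcal C_0^{\mathrm{op}},\mathrm{Sp})$. Condition (i) holds because $y$ is monoidal. Condition (ii) holds by the Yoneda lemma:
$$\operatorname{map}\bigl((yE)^a,(yE)^b\bigr)\simeq\Sigma^\infty_+\operatorname{Map}_{\mathcal C_0}(E^a,E^b).$$
Writing $\hat v$ for the fiber of $y\eta$, we obtain a tower of algebras $\{\mathbb 1/\hat v^q\}_{q>n}$.

By (C), the inclusion of $\mathcal C_0$ extends to a colimit-preserving monoidal functor
$$\Phi\colon\operatorname{Fun}(\mathcal C_0^{\mathrm{op}},\mathrm{Sp})\to\operatorname{Ind}(\mathcal C_0).$$
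It sends $y\eta$ to $\eta$. Being exact, it sends $\hat v$ to $v$. So it carries our tower to a tower of algebras lifting $\{\mathbb 1/v^q\}_{q>n}$. ∎

*Remark.* The hypothesis $m\ge2$ was used only to produce the second retraction. So (a) also holds for $m=n=1$, provided $\mathbb 1/v$ admits both a left unital and a right unital multiplication. This case is not covered in [B].

### Proof of Theorem 1(b)

We first recall Burklund's definition [B, §4 and Definition 5.1]. Call a cofiber sequence $X\to X'\to X''$ in $\mathcal C_0$ *$E$-split* if it splits after tensoring with $E$. The resulting maps $X'\to X''$ are the covers of a topology. Let $\operatorname{Def}$ be the ind-completion of the stable category associated in [PP, §5] to perfect additive sheaves for this topology.

The definition is phrased in terms of the monoidal functors
$$\mathcal C_0\xrightarrow{\ \nu\ }\operatorname{Def}\xrightarrow{\ T\ }\operatorname{Ind}(\mathcal C_0).$$
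Here $\operatorname{Def}$ is stable and presentably monoidal, $\nu$ is the Yoneda embedding, $T=(-)^{\tau=1}$ preserves colimits, and $T\nu$ is the inclusion. Let $\tilde v$ be the fiber of $\nu\eta$. An algebra structure on $\mathbb 1/v^q$ is **$v$-compatible** if it is equivalent to the image under $T$ of an algebra structure on $\mathbb 1/\tilde v^q$.

Beyond the definition, we need one fact from [PP, §5]. Call $Y\in\mathcal C_0$ *injective* if $[X',Y]\to[X,Y]$ is onto for every $E$-split sequence $X\to X'\to X''$. Then
$$[\nu Z,\Sigma^s\nu Y]=0\qquad\text{for $Y$ injective, } Z\in\mathcal C_0,\ s>0.\tag{4}$$
The reason is short. Injectivity implies that the additive presheaf $\Omega^\infty\Sigma^s\tau_{\ge0}\operatorname{map}(-,Y)$ takes $E$-split sequences to fiber sequences, which is the sheaf condition [P, Theorem 2.8]. So this presheaf is $\Sigma^s\nu Y$, and its values are connected.

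Every object $W\otimes E$ is injective. Indeed, let $X\to X'\to X''$ be $E$-split, and let $\rho\colon X'\otimes E\to X\otimes E$ be a retraction. A map $\varphi\colon X\to W\otimes E$ extends to $X'$ as the composite
$$X'\xrightarrow{X'\otimes\eta}X'\otimes E\xrightarrow{\ \rho\ }X\otimes E\xrightarrow{\varphi\otimes E}W\otimes E\otimes E\xrightarrow{W\otimes\mu}W\otimes E.$$

By (4), the spectrum $\operatorname{map}(\nu(E^a),\nu(E^b))$ is therefore connective for $b\ge1$. Since $\nu$ is monoidal, $\nu\eta$ satisfies both hypotheses of Proposition 7. So for $q>n$, the object $\mathbb 1/\tilde v^q$ has a unique algebra structure up to equivalence. Hence $\mathbb 1/v^q$ has a unique $v$-compatible one. Applying $T$ to the tower from Proposition 7 gives a tower of these algebras. ∎

These are the algebras constructed in the proof of (a). Indeed, by (C), the functor $\nu$ extends to a colimit-preserving monoidal functor $\Psi$ on presheaves, with $\Psi\hat v\simeq\tilde v$ and $T\Psi\simeq\Phi$.

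## 5. Proof of Theorem 2

For odd $p$, multiplication by $p$ is null on $\mathbb S/p$. So $\mathbb S/p$ has a right unital multiplication, and Theorem 1(a) applies.

For $p=2$ we follow [B, §3] and work in Pstrągowski's category $\operatorname{Syn}$ of $\mathbb F_2$-synthetic spectra. We use two published facts.

* **Synthetic spectra** [P, §4]. The category $\operatorname{Syn}$ is stable and presentably symmetric monoidal. There is a functor $\nu\colon\mathrm{Sp}\to\operatorname{Syn}$ with $\nu\mathbb S=\mathbb 1$, and a colimit-preserving symmetric monoidal functor $T\colon\operatorname{Syn}\to\mathrm{Sp}$ with $T\nu\simeq\mathrm{id}$. The object $P=\nu\mathbb S^1$ is invertible. The functor $\nu$ preserves cofiber sequences that are short exact on mod $2$ homology.
* **Adams's vanishing line** [A], in the synthetic form of [BHS, Proposition 15.8]. For $E=\nu(\mathbb S/2)$, we have $[\Sigma^{-s}P^t,E]=0$ whenever $s>\frac12(t-s)+1$.

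By the first fact, $\mathbb 1\to E\to P$ is a cofiber sequence. So the fiber $v\colon I\to\mathbb 1$ of $\mathbb 1\to E$ has $I=\Sigma^{-1}P$, and $T(\mathbb 1/v^q)\simeq\mathbb S/2^q$. Putting $s=t-j$, the second fact reads
$$[\Sigma^jI^t,E]=0\qquad\text{for }3j<2(t-1).\tag{5}$$

Suppose that $2q\ge3(n+1)$. We check (1) for $f=v^q$. Let $k\ge1$ and $j<(n+1)(k-1)$. The object $\mathbb 1/v^q$ is an iterated extension of the objects $I^i\otimes E$ with $0\le i<q$. Since $I$ is invertible,
$$[\Sigma^jI^{qk},I^i\otimes E]=[\Sigma^jI^{qk-i},E].$$
This group vanishes by (5), because
$$3j<3(n+1)(k-1)\le2q(k-1)\le2(qk-i-1).$$
Proposition 3 makes $\mathbb 1/v^q$ an $\mathbb E_n$-algebra, and applying $T$ makes $\mathbb S/2^q$ an $\mathbb E_n$-algebra. ∎
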